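# SUBFIELDS OF ODD-DEGREE REPEATED RADICAL EXTENSIONS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

A field extension $F\subseteq F[\alpha]$ is **radical** if some positive power of $\alpha$ belongs to $F$. An extension $Q\subseteq L$ is a **repeated radical extension** if there is a tower $Q=L_0\subseteq L_1\subseteq\cdots\subseteq L_r=L$ all of whose steps are radical. A field is **real** if it is a subfield of $\mathbb R$.

Suppose that $K$ lies between $Q$ and a repeated radical extension $L$ of $Q$. Adjoining the same radicals to $K$ shows that $L$ is a repeated radical extension of $K$. The lower extension $Q\subseteq K$ can behave differently. The field of seventh roots of unity, for instance, is radical over $\mathbb Q$, but its cubic subfield is not. The main result of I. M. Isaacs and D. P. Moulton in [6] (their Theorem B, on a problem posed by H. W. Lenstra, Jr.) rules this out for odd-degree extensions of real fields.

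**THEOREM A** (Isaacs and Moulton). *Let $L$ be a repeated radical extension of odd degree of a real field $Q$. Then every field between $Q$ and $L$ is a repeated radical extension of $Q$.*

The proof in [6] has three stages. Radical extensions of prime degree are first characterized using Maschke's theorem, group partitions and Frobenius groups. This is extended to a characterization of real repeated radical extensions by invariant subnormal series. The criterion is then passed from $L$ to $K$ by a subnormality theorem for fixed-point-free actions and a comparison of composition factors.

We give a short proof that needs none of these stages. Call a finite extension $Q<K$ **minimal** if no field lies strictly between $Q$ and $K$. Induction reduces Theorem A to minimal extensions, and for these a radical generator can be written down.

**THEOREM B.** *Let $L\subseteq\mathbb R$ be a repeated radical extension of $Q$ of odd degree, and let $K=Q[\beta]\subseteq L$ be minimal over $Q$. In a radical tower from $Q$ to $L$, let $F\subseteq F[\alpha]$ be the step at which $\beta$ first appears, with $\alpha$ the adjoined radical. Put $n=|F[\alpha]:F|$ and write*
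$$\beta=c_0+c_1\alpha+\cdots+c_{n-1}\alpha^{n-1},\qquad c_k\in F.$$
*Then each nonzero term $\gamma=c_k\alpha^k$ with $k>0$ satisfies $K=Q[\gamma]$ and $\gamma^n\in Q$.*

The idea is to count the real conjugates of $\gamma$ over $K$. (By **conjugates** we mean the complex roots of the minimal polynomial.) Because $\gamma$ lies in $L$, only one of them is real. Because $\gamma$ is a Lagrange resolvent formed from conjugates of $\beta$, all of them are real. Hence $\gamma\in K$.

Beyond basic Galois theory, we use only Galois' theorem that in characteristic zero, an irreducible polynomial with a root in a repeated radical extension has a solvable Galois group.

Several ingredients are borrowed, although all of our lemmas are proved here. The reduction to $L\subseteq\mathbb R$, Lemma 2.1 with its proof, and the idea of exploiting a fixed-point-free action of complex conjugation are all in [6]. Lemma 2.3 is an easy special case of Theorem C of [6], and the argument by extension of real embeddings that we use for it also occurs in Section 1 of [5]. Recovering the terms $c_k\alpha^k$ as resolvents goes back to Lagrange and Abel [1]. The transitive abelian subgroup in Section 3 goes back to Galois. In prime degree, formula $(*)$ of that section is familiar from Kronecker's theorem on the real roots of solvable polynomials, for which see [4].

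What we believe to be new is the counting argument above and the explicit statement in Theorem B. We know of no earlier proof of Theorem A other than that of [6], though we have not been able to consult the related papers [2] and [3] or the survey [7].

## 2. Odd-degree extensions.

We start with two standard facts.

**(2.1) LEMMA.** *Let $F\subseteq F[\alpha]\subseteq\mathbb R$, where some positive power of $\alpha$ lies in $F$, and put $n=|F[\alpha]:F|$. Then $\alpha^n\in F$, and so $X^n-\alpha^n$ is the minimal polynomial of $\alpha$ over $F$.*

**Proof.** We may assume $\alpha\neq0$. Each of the $n$ conjugates of $\alpha$ over $F$ is $\alpha$ times a root of unity. Their product is therefore an element $\delta\alpha^n$ of $F$, with $\delta$ a root of unity. Since $\delta$ is real, $\delta=\pm1$. ∎

**(2.2) LEMMA.** *If $F\subseteq L$ has odd degree, then every embedding of $F$ in $\mathbb R$ extends to an embedding of $L$ in $\mathbb R$.*

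**Proof.** The characteristic is zero, so $L=F[\theta]$ for some $\theta$. The embedding carries the minimal polynomial of $\theta$ to a real polynomial of odd degree. Send $\theta$ to a real root of that polynomial. ∎

Together they give the first half of the count.

**(2.3) LEMMA.** *Let $L\subseteq\mathbb R$ be a repeated radical extension of $Q$ of odd degree. Then each $\beta\in L$ is its own only real conjugate over $Q$.*

**Proof.** Let $\beta'$ be a real conjugate of $\beta$. By Lemma 2.2, the $Q$-embedding of $Q[\beta]$ that takes $\beta$ to $\beta'$ extends to an embedding $\varphi:L\to\mathbb R$. Let $F\subseteq F[\alpha]$ be a step of a radical tower from $Q$ to $L$, and suppose that $\varphi$ is the identity on $F$. The degree $n$ of this step is odd, and $\varphi(\alpha)^n=\alpha^n$ by Lemma 2.1. Real $n$th roots are unique, so $\varphi(\alpha)=\alpha$. Going up the tower, we find that $\varphi$ is the identity on $L$, and so $\beta'=\beta$. ∎

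## 3. Complex conjugation.

The next lemma gives the other half of the count. It contains all of the group theory that we need.

**(3.1) LEMMA.** *Let $K=Q[\beta]\subseteq\mathbb R$ be minimal over $Q$, and let $S\subseteq\mathbb C$ be the splitting field of the minimal polynomial $f$ of $\beta$ over $Q$. Assume that $\mathrm{Gal}(S/Q)$ is solvable and that $\beta$ is the only real root of $f$. If $\epsilon$ is a root of unity and $\gamma\in S[\epsilon]$ is real, then every conjugate of $\gamma$ over $K$ is real.*

**Proof.** Put $G=\mathrm{Gal}(S/Q)$ and $H=\mathrm{Gal}(S/K)$, and let $\sigma\in H$ be the restriction of complex conjugation. By the minimality of $K$, the subgroup $H$ is maximal in $G$. Since $G$ is solvable, it has an abelian normal subgroup $A\neq1$. A normal subgroup that fixes $\beta$ fixes every root of $f$, so $A\not\subseteq H$. Thus $G=AH$, and every root of $f$ has the form $a(\beta)$ with $a\in A$.

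For $a\in A$, the element $b=a\cdot\sigma a\sigma$ commutes with $\sigma$, because $A$ is abelian and normal. The root $b(\beta)=a\sigma a(\beta)$ is therefore real, and so it equals $\beta$. This says that
$$\sigma a(\beta)=a^{-1}(\beta)\qquad\text{for all }a\in A.\tag{$*$}$$
Now let $h\in H$. Using $(*)$ first for $hah^{-1}$ and then for $a$, we obtain
$$\sigma ha(\beta)=\sigma(hah^{-1})(\beta)=ha^{-1}h^{-1}(\beta)=ha^{-1}(\beta)=h\sigma a(\beta).$$
So $\sigma h$ and $h\sigma$ agree on every root of $f$, and $\sigma h=h\sigma$.

Each element $\tau$ of the Galois group of $S[\epsilon]$ over $K$ thus commutes with complex conjugation on $S$. It also does so on $\langle\epsilon\rangle$, since any two automorphisms of a cyclic group commute. Hence $\tau$ commutes with complex conjugation on $S[\epsilon]$, and $\tau(\gamma)$ is real. The elements $\tau(\gamma)$ are all of the conjugates of $\gamma$ over $K$. ∎

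## 4. Theorems A and B.

**Proof of Theorem B.** Let $f$ be the minimal polynomial of $\beta$ over $Q$, and let $S\subseteq\mathbb C$ be its splitting field. The group $\mathrm{Gal}(S/Q)$ is solvable by Galois' theorem, and $\beta$ is the only real root of $f$ by Lemma 2.3. The hypotheses of Lemma 3.1 therefore hold.

Let $\epsilon$ be a primitive $n$th root of unity. By Lemma 2.1, for each $j$ there is an $F$-embedding of $F[\alpha]$ in $\mathbb C$ taking $\alpha$ to $\epsilon^j\alpha$. The images of $\beta$,
$$\beta_j=\sum_{i=0}^{n-1}c_i\epsilon^{ij}\alpha^i,$$
are roots of $f$, and hence
$$\gamma=c_k\alpha^k=\frac1n\sum_{j=0}^{n-1}\epsilon^{-jk}\beta_j\in S[\epsilon].$$
Since $\gamma$ is real, Lemma 3.1 shows that all of its conjugates over $K$ are real. But $\gamma\in L$, and $L$ is a real repeated radical extension of $K$ of odd degree. By Lemma 2.3 with ground field $K$, the only real conjugate of $\gamma$ over $K$ is $\gamma$ itself. Thus $\gamma$ has just one conjugate over $K$, and $\gamma\in K$.

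As $0<k<n$ and $c_k\ne0$, we have $\gamma\notin F$, and so $K=Q[\gamma]$ by minimality. Minimality also gives $K\cap F=Q$, and therefore $\gamma^n=c_k^n(\alpha^n)^k\in K\cap F=Q$. ∎

**Proof of Theorem A.** Let $Q\subseteq K\subseteq L$. By Lemma 2.2, there is a $Q$-embedding of $L$ in $\mathbb R$. Replacing $K$ and $L$ by their images, we may assume that $L\subseteq\mathbb R$.

We use induction on $|K:Q|$, the case $K=Q$ being trivial. If $K>Q$, choose $K_1=Q[\beta]\subseteq K$ minimal over $Q$. The expansion of $\beta$ in Theorem B has a nonzero term with $k>0$, since $\beta\notin F$, and so $K_1$ is radical over $Q$. Also, $L$ is a repeated radical extension of odd degree of the real field $K_1$. By induction, $K$ is a repeated radical extension of $K_1$, and hence of $Q$. ∎

## 5. An example and further remarks.

The generator supplied by Theorem B need not be a power of any radical in the given tower.

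**(5.1) EXAMPLE.** Take the real cube roots $t=\sqrt[3]2$ and $\alpha=\sqrt[3]{t-1}$, and let $F=\mathbb Q[t]$ and $L=F[\alpha]$. The irreducible polynomial $X^3-9X-12$ has the root
$$\beta=(1+t)\alpha+(1+t)^2\alpha^2\in L.$$
For $K=\mathbb Q[\beta]$, Theorem B gives the generator $\gamma=(1+t)\alpha$. Indeed, $\gamma^3=3(1+t+t^2)(t-1)=3$ and $\beta=\gamma+\gamma^2$, so $K=\mathbb Q[\sqrt[3]3]$.

Isaacs and Moulton remark that their theorem holds whenever $Q$ is formally real, and the proof above gives this as well. Replace $\mathbb R$ by a real closure $R$ of $Q$, replace $\mathbb C$ by the algebraically closed field $R[\sqrt{-1}]$, and replace complex conjugation by the nontrivial automorphism of this field over $R$. We used only three further properties of $\mathbb R$: polynomials of odd degree have roots, odd roots are unique, and the only roots of unity are $\pm1$. All three hold in $R$.

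Finally, neither hypothesis of Theorem A can be omitted. Theorem 9.1 and Example 9.3 of [6] show this for the odd degree, and Example 9.6 of [6] shows it for the real ground field.
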